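# Information storage and transmission with time-dependent error correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much quantum or classical information survives $T$ rounds of a noisy channel when arbitrary time-dependent corrections are applied between rounds. At fixed total error, this amount is at least the one-shot capacity of a single round at error of order $1/T$. We prove that it is at most the same capacity at error $T^{-1+o(1)}$, plus a constant. The bounds hold for every channel and every $T$, with no dependence on the dimension or on a spectral gap. For quantum codes of fixed size, we show that the optimal errors of the rounds add up, within a factor independent of the channels. This extends the infinite-time quantum capacity bound of Singh and Datta to time-dependent correction. It also shows that the optimal lifetime of a logical qubit is of the order of the inverse one-round error. For IID noise, the lifetime exponent equals the reliability function at all but countably many rates.

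## 1. Introduction

Alice writes data into a $d$-dimensional quantum memory, and Bob reads it $T$ time steps later. In each step the memory undergoes a channel $\Psi$. The numbers of qubits and bits that Bob can retrieve with error at most $\epsilon$ are the one-shot capacities $Q_\epsilon(\Psi^T)$ and $C_\epsilon(\Psi^T)$. Singh and Datta [1] proved that

$$\log\max_k d_k\le \lim_{T\to\infty}Q_\epsilon(\Psi^T)\le \log\max_k d_k+\log\frac1{1-\epsilon},\tag{1.1}$$

where the $d_k$ are the block dimensions of the peripheral space of $\Psi$; see also [2, 3]. They gave similar bounds for other capacities. They also showed that the limit is approached after about $d^2\ln d$ steps, multiplied by a factor that depends on the spectral gap.

Two obstacles keep this theory from describing an optimally corrected memory. First, the correction must be the same in every step, and the time-dependent case is left open in [1]. Second, good error correction makes the spectral gap small. A bound in terms of the gap therefore does not limit the best possible lifetime.

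We remove both obstacles by comparing the $T$-step problem with the one-step problem at a smaller error.

### 1.1. Our contribution

Let $\mathcal N$ be the noise in one step. Following [3], define the *active capacity*

$$Q^{\rm act}_{\epsilon,T}(\mathcal N)=\max_{\mathcal R_1,\dots,\mathcal R_{T-1}}Q_\epsilon(\mathcal N\circ\mathcal R_{T-1}\circ\cdots\circ\mathcal R_1\circ\mathcal N),$$

where the $\mathcal R_t$ are arbitrary channels. Define $C^{\rm act}_{\epsilon,T}$ likewise. We write $e^Q_M(\mathcal N)$ and $e^C_M(\mathcal N)$ for the least error of a quantum or classical code of size $M$ (Definition 2.1).

**Question 1.1.** Can any sequence of corrections do substantially better than decoding and re-encoding with the best one-step code?

#### 1.1.1. Data storage

Our main result shows that it cannot. For $T\ge1$ and $\epsilon\in(0,1)$, put

$$\tau=\frac{T}{\ln\frac1{1-\epsilon}},\qquad \eta(\tau)=\frac1\tau\exp\!\big(c\,(\ln\ln(\tau+16))^2\big)=\tau^{-1+o(1)}.\tag{1.2}$$

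Here $c$ is a large universal constant, which we have not optimized.

**Theorem 1.2.** *For every channel $\mathcal N$, every $T\ge 1$ and every $\epsilon\in(0,1)$,*

$$Q_{1/(1+\tau)}(\mathcal N)\le Q^{\rm act}_{\epsilon,T}(\mathcal N)\le Q_{\eta(\tau)}(\mathcal N)+\log\frac1{1-\epsilon}+c,$$

$$C_{1/(1+\tau)}(\mathcal N)\le C^{\rm act}_{\epsilon,T}(\mathcal N)\le C_{\eta(\tau)}(\mathcal N)+\log\frac1{1-\epsilon}+c.$$

The additive loss does not grow with $T$. This matters for a memory of $n$ qudits that runs for exponentially long, where even a loss of $\log T$ would change the rate. Theorem 1.2 identifies the lifetime exponent of such a memory with the reliability function of the noise (Corollary 4.3).

#### 1.1.2. Data transmission

Theorem 1.2 comes from a result about a *cascade* $\mathcal N_T\circ\cdots\circ\mathcal N_1$ of arbitrary links, such as a one-way repeater chain. A code for the whole cascade forces some link to have a code of comparable size and much smaller error (Theorem 3.2).

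For quantum codes of fixed size we prove a sharper statement (Theorem 3.1). If the cascade has $e^Q_M\le\epsilon$ and $(1-\epsilon)M>m-1$, then

$$\sum_{t=1}^Te^Q_m(\mathcal N_t)\le\frac{64\,mM^4\,\epsilon}{\big((1-\epsilon)M-m+1\big)^3}.\tag{1.3}$$

Letting $T\to\infty$ recovers (1.1) and extends it to time-dependent correction. At finite $T$, (1.3) determines the optimal lifetime of a logical qubit within a constant factor, for every noise channel.

**Remark 1.3.** Bounds valid at all times were obtained in [4] for uncorrected GNS-symmetric noise. The closest results with arbitrary corrections are the following.

- Fawzi, Müller-Hermes and Shayeghi [5] bound the lifetime of $n$ qubits under non-unitary IID noise by $2^{O(n)}$.
- Masajada, Philip and Streltsov [6] show that entanglement survives indefinitely exactly when the noise has a correctable subspace. Their model also allows LOCC with the reference system.
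- Bharti, Haug and Tanggara [7] find the storage cost under weak erasure noise up to a constant factor.

Since the lifetime is exponential in $n$, a constant factor in the cost leaves its exponent undetermined.

**Remark 1.4.** Long cascades of classical channels were related to zero-error coding in [8]. For one classical bit, the accumulation of errors follows from submultiplicativity of the trace-norm contraction coefficient [9]. Kitaev [10] obtains approximate codes with dimension-free constants when a whole channel is almost idempotent. We assume only that one code survives, and our links may all differ.

### 1.2. Outline of the paper

- Section 2 fixes notation and shows how to extract a code for one link of a cascade.
- Section 3 proves the two cascade theorems.
- Section 4 proves Theorem 1.2 and gives applications and examples.
- Section 5 lists open problems, and Appendix A contains two technical lemmas.

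## 2. Preliminaries

All Hilbert spaces are finite-dimensional, and $\log$ is taken to base 2. We write $\|\cdot\|$ for the vector or operator norm, and $\|\cdot\|_1,\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Powers of positive operators are taken on their supports. The symbol $\{A>a\}$ denotes a spectral projection, and $\phi_M=M^{-1/2}\sum_x|x\rangle|x\rangle$.

### 2.1. Channel capacities

**Definition 2.1.** A code of size $M$ for a channel $\Phi$ consists of an encoder $\mathcal E$ with input $\mathbb C^M$ and a decoder $\mathcal D$ with output $\mathbb C^M$. With $\mathcal L=\mathcal D\circ\Phi\circ\mathcal E$, its quantum and classical fidelities are

$$\langle\phi_M|({\rm id}\otimes\mathcal L)(|\phi_M\rangle\langle\phi_M|)|\phi_M\rangle\qquad\text{and}\qquad\frac1M\sum_x\langle x|\mathcal L(|x\rangle\langle x|)|x\rangle .$$

Their maxima over codes are $1-e^Q_M(\Phi)$ and $1-e^C_M(\Phi)$. We set $Q_\epsilon(\Phi)=\log\sup\{M:e^Q_M(\Phi)\le\epsilon\}$, and similarly for $C_\epsilon$. We write $e_M$ when a statement covers both cases.

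These are the average-error capacities of [3]. They are at least as large as the worst-case capacities of [1], and agree with them at $\epsilon=0$. Our upper bounds therefore apply to both.

Absorbing channels into the encoder and decoder shows that $e_M$ cannot increase when a cascade is replaced by a run of its consecutive links.

Moreover, $e_m\le e_M$ for $m\le M$. In the classical case, keep the best $m$ messages. In the quantum case, restrict the code to the range of a Haar random projection $P$ of rank $m$. If $L_j$ are Kraus operators of $\mathcal L$, the fidelity is at least $\sum_j|{\rm Tr}\,PL_j|^2/m^2$, and Jensen's inequality gives the claim.

### 2.2. Entropic quantities

For positive operators, let $D(\rho\|\sigma)={\rm Tr}\,\rho(\ln\rho-\ln\sigma)$. If $\sigma$ is a state, data processing and operator monotonicity of the logarithm give

$$D(\rho\|\sigma)\ge{\rm Tr}\rho\,\ln{\rm Tr}\rho,\qquad D(\rho+\mu\|\sigma)\ge D(\rho\|\sigma)+D(\mu\|\sigma),\qquad D(\rho\|\sigma)\le0\ \text{ if }\rho\le\sigma.\tag{2.1}$$

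The Bures metric on positive operators is defined by $b(\rho,\sigma)^2={\rm Tr}\rho+{\rm Tr}\sigma-2\|\sqrt\rho\sqrt\sigma\|_1$. By Uhlmann's theorem, it is the least distance between purifications. It satisfies

$$b(X\rho X^\dagger,X\sigma X^\dagger)\le\|X\|\,b(\rho,\sigma),\qquad b(AA^\dagger,BB^\dagger)\le\|A-B\|_2,\qquad b(\rho,\sigma)^2\le\|\rho-\sigma\|_1.\tag{2.2}$$

We use the following form of the Fawzi–Renner recovery bound [11].

**Theorem 2.2** ([12, Theorem 2.1]). *Let $\mathcal M$ be a channel, and let $\rho,\varsigma\ge0$ with ${\rm supp}\,\rho\subseteq{\rm supp}\,\varsigma$. For some $s\in\mathbb R$,*

$$D(\rho\|\varsigma)-D(\mathcal M(\rho)\|\mathcal M(\varsigma))\ge b(\rho,\tilde\rho)^2,$$

*where $\tilde\rho=\varsigma^{\frac12+is}\mathcal M^*\big(\mathcal M(\varsigma)^{-\frac12-is}\mathcal M(\rho)\mathcal M(\varsigma)^{-\frac12+is}\big)\varsigma^{\frac12-is}$.*

In [12], $\rho$ is a state and the lower bound is an average over $s$ of $-2\ln\|\sqrt\rho\sqrt{\tilde\rho}\|_1$. The form above follows from $-\ln x\ge1-x$ and homogeneity in $\rho$.

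### 2.3. Decoupled operators and random subcodes

Let $R=\mathbb C^M$ be a reference system. For an operator $A$ on $R$ and any other system, put

$$\Delta A=\frac{I_R}M\otimes{\rm Tr}_RA\quad\text{(quantum case)},\qquad \Delta A=\sum_x|x\rangle\langle x|_R\,A\,|x\rangle\langle x|_R\quad\text{(classical case)}.$$

We call $A$ *decoupled* if $\Delta A=A$. The decoupled operators form a $*$-algebra, and $\Delta$ is the trace-preserving conditional expectation onto it. Let $K=M^2$ in the quantum case and $K=M$ in the classical case. Then $\Delta$ is an average of $K$ unitary conjugations, one of which is the identity. Hence, for $\rho\ge0$ and decoupled $\sigma\ge0$,

$$\rho\le K\Delta\rho,\qquad D(\rho\|\sigma)=D(\rho\|\Delta\rho)+D(\Delta\rho\|\sigma).\tag{2.3}$$

A *random subcode* of size $m<M$ is an isometry $S$ from $R'=\mathbb C^m$ into $R$. It is Haar distributed in the quantum case. In the classical case it is the inclusion of a uniformly random set of $m$ basis vectors. The projection $P=SS^\dagger$ commutes with all decoupled operators. We write $A^S=\frac MmS^\dagger AS$.

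With $\beta=1-m/M$ and $P^\circ=P-(1-\beta)I$, we have

$$\mathbb E[P^\circ AP^\circ]=\beta(1-\beta)\,\frac{K\Delta A-A}{K-1}.\tag{2.4}$$

Classically, this is the covariance formula for sampling without replacement. In the quantum case, unitary invariance makes the left side equal to $a\Delta A+a'A$. Taking $A=I$ gives $a+a'=\beta(1-\beta)$. Taking the trace of the map on operators on $R$ gives $a+M^2a'=({\rm Tr}P^\circ)^2=0$.

### 2.4. Dilation of a cascade

Let $\mathcal N_t$ map $A_{t-1}$ to $A_t$, with Stinespring isometry $V_t:A_{t-1}\to E_tA_t$. Fix a code of size $M$ for the cascade, with fidelity at least $\lambda$. Let $U_T:A_T\to E_{T+1}L$ dilate its decoder, where $L=\mathbb C^M$, and put $U_{t-1}=U_tV_t$. The projection $\Pi_t=U_tU_t^\dagger$ acts on $E_{>t}L$, and we extend it by the identity elsewhere. Then

$$\Pi_0\le\Pi_1\le\dots\le\Pi_T.$$

An *ideal vector* has the form

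$$\Omega=M^{-1/2}\sum_x|x\rangle_R\,|f_x\rangle_{E_1\cdots E_{T+1}}\,|x\rangle_L,$$

where the $f_x$ are unit vectors. In the quantum case we require them all to be equal.

Some ideal vector satisfies $\|\Pi_0\Omega\|^2\ge\lambda$. Indeed, in the quantum case convexity gives a pure input $\psi$ on $RA_0$ whose decoded output has fidelity at least $\lambda$ with $\phi_M$. Thus $|\langle\Omega|U_0\psi\rangle|^2\ge\lambda$ for a suitable $\Omega$, and $U_0\psi$ lies in the range of $\Pi_0$. In the classical case, apply the same argument to each message.

For any ideal $\Omega$, let $\sigma_t$ and $\omega_t$ be the marginals on $RE_{\le t}$ of $\Omega$ and $\Pi_t\Omega$. Note that $\sigma_t$ is a decoupled state. Put

$$\omega_t'={\rm Tr}_{E_t}\omega_t,\qquad q_t=\|(\Pi_t-\Pi_{t-1})\Omega\|^2.$$

If a projection $\Pi$ acts only on the systems being traced out, the marginal of $\Pi\Omega$ is the partial trace of $\Pi|\Omega\rangle\langle\Omega|$. This expression is linear and monotone in $\Pi$, so

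$$\omega_t\le\sigma_t,\qquad\omega_{t-1}\le\omega'_t\le\sigma_{t-1},\qquad{\rm Tr}(\omega'_t-\omega_{t-1})=q_t.\tag{2.5}$$

The next lemma adapts the decoupling criterion for error correction [13]. Its operator $X$ only selects an input state for link $t$, so it need not be a physical operation.

**Lemma 2.3.** *Let $X:RE_{<t}\to R'E_{<t}$ be any operator, where $R'=\mathbb C^m$. Let $\zeta\ne0$ be a positive decoupled operator on $R'E_{\le t}$, and put*

$$r=\|X(\Pi_t-\Pi_{t-1})\Omega\|+b(X\omega_tX^\dagger,\zeta).$$

*In the quantum case, $e^Q_m(\mathcal N_t)\le2r^2/{\rm Tr}\,\zeta$. In the classical case, $\mathcal N_t$ has a code of size $m$ whose error probabilities $p_x$ satisfy $\sum_xp_x{\rm Tr}\langle x|\zeta|x\rangle\le r^2$.*

*Proof.* Let $\psi=XU_{t-1}^\dagger\Omega\in R'E_{<t}A_{t-1}$. Since $U_tV_t\psi=X\Pi_{t-1}\Omega$, the marginal of $V_t\psi$ on $R'E_{\le t}$ is within Bures distance $r$ of $\zeta$.

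The operator $\zeta$ has a purification $\Theta=\sum_x|x\rangle_{R'}|g_x\rangle_{E_{\le t}F}|x\rangle_{L'}$, with all $g_x$ equal in the quantum case. For $F$ large enough, Uhlmann's theorem gives an isometry $W:A_t\to FL'$ with $\|WV_t\psi-\Theta\|\le r$. We decode by applying $W$ and discarding $F$.

If $v\neq0$ lies in a subspace and $u\ne0$, the fraction of $\|u\|^2$ outside that subspace is at most $\|u-v\|^2/\|v\|^2$. For $u=0$ this bound equals one, and any input may be used below.

In the quantum case, take $u=WV_t\psi$ and $v=\Theta$. The normalized input $\psi$ yields fidelity at least $1-r^2/{\rm Tr}\,\zeta$ with $\phi_m$, and Lemma A.1 gives the claim. In the classical case, encode $x$ by the normalized marginal of $\langle x|_{R'}\psi$ on $A_{t-1}$. Then $p_x\|g_x\|^2\le\|\langle x|_{R'}(WV_t\psi-\Theta)\|^2$, and we sum over $x$. ∎

## 3. Transmission perspective

### 3.1. Codes of fixed size

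**Theorem 3.1.** *Suppose that $e^Q_M(\mathcal N_T\circ\cdots\circ\mathcal N_1)\le\epsilon$. Let $m\ge1$ be an integer with $g:=(1-\epsilon)M-m+1>0$. Then*

$$\sum_{t=1}^Te^Q_m(\mathcal N_t)\le\frac{64\,mM^4\,\epsilon}{g^3}.$$

*Proof.* Put $\lambda=1-\epsilon$, $y=g/(2M)$ and $\alpha=y/\lambda$, so that $y\le\alpha\le\frac12$. Let ${\rm tr}={\rm Tr}/M$ on $R$. For an ideal $\Omega$, put $Y_t(\Omega)=M\,{\rm Tr}_{E_{\le t}}\omega_t$. By (2.5), $0\le Y_{t-1}(\Omega)\le Y_t(\Omega)\le I$. Define

$$h(Y)={\rm tr}(Y+\alpha Y^2),\qquad u_t=\max_\Omega h(Y_t(\Omega)).$$

The sequence $u_t$ is nondecreasing, with $u_0\ge\lambda+\alpha\lambda^2$ and $u_T\le1+\alpha$. Hence $u_T-u_0\le2\epsilon$, and it suffices to prove

$$e^Q_m(\mathcal N_t)\le\frac{4mM}{y^3}\,(u_t-u_{t-1}).\tag{3.1}$$

**Step 1: Measurements of the environment.** Fix $\Omega$ attaining $u_{t-1}$. Write $Y=Y_t(\Omega)$ and $\sigma_t=(I/M)\otimes\sigma$.

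For an orthonormal basis $\{|z\rangle\}$ of $E_{\le t}$, let $p_z=\langle z|\sigma|z\rangle$, and omit the $z$ with $p_z=0$. Each $\Omega_z=p_z^{-1/2}|z\rangle\langle z|\Omega$ is ideal. The operators $Y_z=Y_t(\Omega_z)$ satisfy $p_zY_z=M\langle z|\omega_t|z\rangle$, so they average to $Y$. Therefore

$$\alpha\sum_zp_z\,{\rm tr}(Y_z-Y)^2=\sum_zp_zh(Y_z)-h(Y)\le u_t-h(Y).$$

Also $q_t={\rm tr}(Y-Y_{t-1}(\Omega))\le h(Y)-u_{t-1}$. Let $\nu$ be the supremum of $\sum_zp_z{\rm tr}(Y_z-Y)^2$ over all bases. We have shown that

$$q_t+\alpha\nu\le u_t-u_{t-1}.\tag{3.2}$$

**Step 2: Choice of the code space.** Since $(1+\alpha)\,{\rm tr}\,Y\ge h(Y)\ge\lambda$, we have ${\rm Tr}\,Y\ge(1-\alpha)\lambda M=m-1+g/2$. As $Y\le I$, its $m$-th largest eigenvalue is at least $y$. Choose $X_0:R\to R'$ with $X_0YX_0^\dagger=I$ and $\|X_0\|^2\le1/y$. Put

$$X=\sqrt{M/m}\,X_0,\qquad\rho=X\omega_tX^\dagger,\qquad\zeta=(I/m)\otimes\sigma.$$

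Both $\rho$ and $\zeta$ are states.

**Step 3: Decoupling.** We use symmetric logarithmic derivatives, as in [14]. Let $B_1,\dots,B_{m^2}$ be Hermitian operators on $R'$ with ${\rm Tr}B_aB_{a'}=m\delta_{aa'}$. Expand $\rho-\zeta=\frac1m\sum_aB_a\otimes\kappa_a$. By (2.5), each $\kappa_a$ is supported on ${\rm supp}\,\sigma$. Hence $\kappa_a=\frac12(\sigma H_a+H_a\sigma)$ for a Hermitian $H_a$.

In an eigenbasis $\{|z\rangle\}$ of $H_a$, the eigenvalue at $z$ is

$$\frac{\langle z|\kappa_a|z\rangle}{p_z}=\frac1m{\rm Tr}\big[B_aX_0(Y_z-Y)X_0^\dagger\big].$$

By Cauchy–Schwarz, its square is at most $\frac M{my^2}{\rm tr}(Y_z-Y)^2$. Thus ${\rm Tr}\,\sigma H_a^2\le M\nu/(my^2)$. The operator $H=\sum_aB_a\otimes H_a$ therefore satisfies

$$\rho-\zeta=\tfrac12(\zeta H+H\zeta),\qquad{\rm Tr}\,\zeta H^2\le mM\nu/y^2.$$

By [15], some POVM $\{G_j\}$ has outcome distributions $(a_j)$ on $\rho$ and $(a'_j)$ on $\zeta$ with $b(\rho,\zeta)^2=\sum_j(\sqrt{a_j}-\sqrt{a'_j})^2$. Cauchy–Schwarz gives $(a_j-a'_j)^2\le a'_j\,{\rm Tr}(\zeta HG_jH)$. So the $j$-th term is at most ${\rm Tr}(\zeta HG_jH)$, and $b(\rho,\zeta)^2\le{\rm Tr}\,\zeta H^2$.

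The quantity $r$ in Lemma 2.3 now obeys

$$r^2\le\left(\sqrt{\frac{Mq_t}{my}}+\sqrt{\frac{mM\nu}{y^2}}\right)^2\le\left(\frac M{my}+\frac{mM}{\alpha y^2}\right)(q_t+\alpha\nu)\le\frac{2mM}{y^3}(q_t+\alpha\nu).$$

Lemma 2.3 and (3.2) give (3.1). ∎

### 3.2. Codes of arbitrary size

The factor $M^4$ in Theorem 3.1 is too large for codes of positive rate. The next theorem has no such factor, and it also covers classical messages.

**Theorem 3.2.** *Suppose that $e_M(\mathcal N_T\circ\cdots\circ\mathcal N_1)\le\epsilon$ with $\epsilon\in(0,1)$, and let $\tau,\eta$ be as in (1.2). Then $e_m(\mathcal N_t)\le\eta(\tau)$ for some $t$ and some $m\ge2^{-c}(1-\epsilon)M$.*

The proof uses two lemmas. The first turns any fidelity into a small constant error. The second divides a small error by nearly the number of links, while losing only a small fraction of the code.

**Lemma 3.3.** *Let $\theta,\lambda\in(0,1)$. If a cascade of $k\ge\ln(1/\lambda)/\theta$ links has $e_M\le1-\lambda$, then some link has $e_m\le12\theta$ for some $m\ge\theta^2\lambda M/2$.*

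*Proof.* The numbers $\lambda_t=\max_\Omega\|\Pi_t\Omega\|^2$ are nondecreasing and lie in $[\lambda,1]$. Hence some $t$ satisfies $\lambda_{t-1}\ge\lambda^{1/k}\lambda_t\ge(1-\theta)\lambda_t$.

**Quantum case.** This is a one-shot decoupling argument [16]. If $\theta^2\lambda M<2$, take $m=1$. Otherwise let $m=\lfloor\theta^2\lambda M\rfloor$. Choose $\Omega$ attaining $\lambda_{t-1}$, and put $w={\rm Tr}\,\omega_t$. Then $\lambda\le w\le\lambda_t$ and $q_t\le\theta w$.

For a random subcode $S$ of size $m$, take $X=\sqrt{M/m}\,S^\dagger$ and $\zeta=(I/m)\otimes{\rm Tr}_R\,\omega_t$. Write $\sigma_t=(I/M)\otimes\sigma$, and let

$$\tilde\omega=\sigma^{-1/4}\omega_t\sigma^{-1/4},\qquad A=\tilde\omega-\Delta\tilde\omega.$$

Since $\omega_t\le\sigma_t$, we have $\|A\|_2^2\le\|\tilde\omega\|_2^2\le w/M$. Since $\Delta A=0$, (2.4) gives $\mathbb E\|A^S\|_2^2\le\|A\|_2^2$. By Hölder's inequality,

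$$\mathbb E\|X\omega_tX^\dagger-\zeta\|_1=\mathbb E\|\sigma^{1/4}A^S\sigma^{1/4}\|_1\le\sqrt m\;\mathbb E\|A^S\|_2\le\sqrt{mw/M}\le\theta w.$$

Also $\mathbb E\|X(\Pi_t-\Pi_{t-1})\Omega\|^2=q_t$. So $\mathbb E\,r^2\le4\theta w$ by (2.2), and Lemma 2.3 gives $e^Q_m(\mathcal N_t)\le8\theta$.

**Classical case.** The operators $W_x=U_t^\dagger|x\rangle\langle x|_LU_t$ form a POVM on $A_t$. Put $a_x=\|W_x\|$ and $a'_x=\|\mathcal N_t^*(W_x)\|$. Optimizing each $f_x$ separately gives $\sum_xa_x=M\lambda_t$ and $\sum_xa'_x=M\lambda_{t-1}$.

Keep each message $x$ independently with probability $\theta a_x$, and encode it by a top eigenstate $\rho_x$ of $\mathcal N_t^*(W_x)$. Decode with the square-root measurement of the kept operators $W_x/a_x$. By the Hayashi–Nagaoka inequality [17], a kept message has error at most

$$2\Big(1-\frac{a'_x}{a_x}\Big)+4\sum_{x'\ne x\text{ kept}}\frac{{\rm Tr}\,W_{x'}\mathcal N_t(\rho_x)}{a_{x'}}.$$

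Given that $x$ is kept, the last sum has mean at most $\theta$.

Let $m$ be the number of kept messages and $\Sigma$ the sum of their errors. Then $\mathbb Em=\theta M\lambda_t$ and $\mathbb E\Sigma\le6\theta\,\mathbb Em$. Some realization therefore has $m-\Sigma/(12\theta)\ge\theta\lambda M/2$, which gives both claims. ∎

**Lemma 3.4.** *Let $\ell\ge500$, $\delta=e^{-\ell}$ and $k\le2\delta^{-1/3}$. If a cascade of $k$ links has $e_M\le\delta$, then some link has $e_{m'}\le\ell^4\delta/k$ for some $m'\ge(1-8/\ell)M$.*

*Proof.* Choose an ideal $\Omega$ with $\|\Pi_0\Omega\|^2\ge1-\delta$. Take $m$ and $S$ as in Lemma A.2, so that $m\ge(1-2/\ell)M\ge M/2$. For each $t$, apply that lemma to $\omega'_t\le\sigma_{t-1}$. It gives a projection $Z_t$ and operators $X_{t,S}$.

Now fix $S$, and replace $\Omega$ by the unit vector $\sqrt{M/m}\,S^\dagger\Omega$. From here on, $\sigma_t,\omega_t,\omega'_t,q_t$ refer to this vector, $\Delta$ acts on $R'$, and $Z_t$ stands for $S^\dagger Z_tS$. The relations (2.5) still hold, and

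$$\sum_tq_t\le1-{\rm Tr}\,\omega_0\le2\delta,\qquad{\rm Tr}\,\sigma_{t-1}Z_t\ge1-2/\ell.$$

Put $\xi_t=\|X_{t,S}\sqrt{\omega'_t}-Z_t\sqrt{\sigma_{t-1}}\|_2$. Lemma A.2 gives $\|X_{t,S}\|\le3\ell$ and $\mathbb E\,\xi_t^2\le40\ell^2\delta^{3/2}$.

**Step 1: A telescoping sum.** Define

$$I_t=D(\omega_t\|\Delta\omega_t)-D(\omega'_t\|\Delta\omega'_t),\qquad D_t=D(\omega_t\|\sigma_t).$$

In the quantum case, $I_t$ is the unnormalized conditional mutual information between $R'$ and $E_t$ given $E_{<t}$.

By (2.3) and data processing, $I_t\le D_t-D(\omega'_t\|\sigma_{t-1})$. By (2.1) and (2.5), $D(\omega'_t\|\sigma_{t-1})\ge D_{t-1}+q_t\ln q_t$. Furthermore, (2.1) gives $D_k\le0$ and $D_0\ge-2\delta$. Summing and using concavity, we obtain

$$\sum_{t=1}^k(q_t+I_t)\le4\delta+2\delta\ln\frac k{2\delta}\le4\delta+\tfrac83\ell\delta\le3\ell\delta.\tag{3.3}$$

**Step 2: Recovery and filtering.** Apply Theorem 2.2 with $\rho=\omega_t$, $\varsigma=\omega'_t\otimes I_{E_t}$ and $\mathcal M=\Delta$. Its left side equals $I_t$. So, for some $s$,

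$$b\big(\omega_t,\ (\omega'_t)^{\frac12+is}vv^\dagger(\omega'_t)^{\frac12-is}\big)^2\le I_t,\qquad v=(\Delta\omega'_t)^{-\frac12-is}(\Delta\omega_t)^{\frac12}.$$

The operator $v$ is decoupled, and $\Xi={\rm Tr}_{E_t}vv^\dagger$ is the support projection of $\Delta\omega'_t$. Put

$$X=X_{t,S}\,(\omega'_t)^{-is},\qquad\zeta=Z_t\sqrt{\sigma_{t-1}}\,vv^\dagger\sqrt{\sigma_{t-1}}\,Z_t.$$

Then $\zeta$ is decoupled. By (2.2) and $\Xi\le I$,

$$b(X\omega_tX^\dagger,\zeta)\le3\ell\sqrt{I_t}+\big\|\big(X_{t,S}\sqrt{\omega'_t}-Z_t\sqrt{\sigma_{t-1}}\big)v\big\|_2\le3\ell\sqrt{I_t}+\xi_t.$$

Since $(I-\Xi)\omega'_t=0$, we have ${\rm Tr}\,\sigma_{t-1}(I-\Xi)\le{\rm Tr}(\sigma_{t-1}-\omega'_t)\le2\delta$. Hence

$${\rm Tr}\,\zeta\ge{\rm Tr}\,\sigma_{t-1}Z_t-2\delta\ge1-3/\ell.\tag{3.4}$$

**Step 3: Extracting a code.** Apply Lemma 2.3 to the original $\Omega$ and the operator $\sqrt{M/m}\,XS^\dagger$. We have $r\le3\ell(\sqrt{q_t}+\sqrt{I_t})+\xi_t$. Averaging over $t$ and $S$ and using (3.3), we find a pair $(t,S)$ with

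$$4r^2\le108\ell^2\cdot\frac{3\ell\delta}k+480\ell^2\delta^{3/2}\le(324\ell^3+960\ell^2)\frac\delta k\le\frac{\ell^4\delta}k.$$

In the quantum case, $e^Q_m(\mathcal N_t)\le4r^2$ by (3.4), and we take $m'=m$.

In the classical case, each weight ${\rm Tr}\langle x|\zeta|x\rangle$ is at most ${\rm Tr}\langle x|\sigma_{t-1}|x\rangle=1/m$. By (3.4), at most $6m/\ell$ weights are below $1/(2m)$. Discard those messages. The remaining $m'\ge(1-6/\ell)m\ge(1-8/\ell)M$ messages have average error at most $2mr^2/m'\le4r^2$. ∎

*Proof of Theorem 3.2.* Call a triple $(T_i,\delta_i,M_i)$ *realized* if some $T_i$ consecutive links form a cascade with $e_{M_i}\le\delta_i$. Put $\tau_i=T_i/\delta_i$, $\lambda=1-\epsilon$ and $\theta=e^{-500}/12$. We apply the two lemmas to blocks of equally many consecutive links, discarding any leftover links at the end.

**Initial triple.** If $\epsilon\le12\theta$, start from $(T,\epsilon,M)$, for which $\tau\le\tau_0\le2\tau$.

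Otherwise let $k=\lceil\ln(1/\lambda)/\theta\rceil\le2\ln(1/\lambda)/\theta$. If $T<k$, then $\tau<2/\theta$. For large $c$ this gives $\eta(\tau)\ge1$, and there is nothing to prove. If $T\ge k$, Lemma 3.3 applied to $k$ blocks gives a realized triple with $T_0=\lfloor T/k\rfloor$ and $\delta_0=12\theta$.

In both remaining cases,

$$\delta_0\le e^{-500},\qquad\tau/48\le\tau_0\le2\tau,\qquad M_0\ge\theta^2\lambda M/2.$$

**Iteration.** While $T_i\ge2$, put $\ell_i=\ln(1/\delta_i)$ and $k_i=\min\{T_i,\lceil\delta_i^{-1/3}\rceil\}$. Lemma 3.4 applied to $k_i$ blocks gives a realized triple with

$$T_{i+1}=\lfloor T_i/k_i\rfloor,\qquad\delta_{i+1}=\ell_i^4\delta_i/k_i,\qquad M_{i+1}\ge(1-8/\ell_i)M_i.$$

If $T_{i+1}\ge2$, then $k_i\ge\delta_i^{-1/3}$. In that case $\ell_{i+1}\ge\frac43\ell_i-4\ln\ell_i\ge\frac54\ell_i$, so the lemma applies again.

At every step, $\tau_i/(2\ell_i^4)\le\tau_{i+1}\le\tau_i$. In particular $\ell_i\le\ln\tau_i\le\ln\tau_0$. The iteration thus reaches $T_n=1$ with $n\le1+\log_{5/4}\ln\tau_0$. For the resulting single link,

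$$\delta_n=\frac1{\tau_n}\le\frac{(2\ln^4\tau_0)^n}{\tau_0},\qquad M_n\ge\Big(1-\sum_{i<n}\frac8{\ell_i}\Big)M_0\ge\frac{M_0}2\ge\frac{\theta^2\lambda M}4.$$

For a sufficiently large universal $c$, these give $\delta_n\le\eta(\tau)$ and $M_n\ge2^{-c}\lambda M$. ∎

## 4. Storage perspective

### 4.1. Main result

*Proof of Theorem 1.2.*

**Achievability.** Take a code of size $M$ for $\mathcal N$ with error $e=e_M(\mathcal N)$, and decode and re-encode after every round. In the quantum case, conjugate the logical channel of each round by an independent, uniformly random Weyl operator. In the classical case, measure the message after decoding and use cyclic shifts.

The averaged logical channel applies a random Weyl operator or shift, which is the identity with probability $1-e$. The average fidelity after $T$ rounds is therefore at least $(1-e)^T$, and some fixed sequence of choices does at least as well. If $e\le1/(1+\tau)$, then

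$$(1-e)^T\ge(1+1/\tau)^{-T}\ge\exp(-T/\tau)=1-\epsilon.$$

**Converse.** Apply Theorem 3.2 to the links $\mathcal N_t=\mathcal N\circ\mathcal R_{t-1}$, where $\mathcal R_0={\rm id}$, and use $e_m(\mathcal N)\le e_m(\mathcal N_t)$. ∎

**Remark 4.1.** The quantum upper bounds also cover adaptive correction with a noiseless classical record of any finite size. Such a memory has noise $\mathcal N\otimes\mathcal C$, where $\mathcal C$ completely dephases the record. Conditioning on the record and applying Lemma A.1 gives $e^Q_m(\mathcal N)\le2e^Q_m(\mathcal N\otimes\mathcal C)$. Our constants do not depend on dimension, so the record changes the error bounds by a factor of at most two.

### 4.2. Applications

Let $T^Q_\epsilon(M,\mathcal N)$ be the supremum of all $T$ with $Q^{\rm act}_{\epsilon,T}(\mathcal N)\ge\log M$, or zero if there is none. Define the classical lifetime $T^C_\epsilon$ likewise.

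#### 4.2.1. Infinite time and fixed code size

**Corollary 4.2.** *For every channel $\mathcal N$ and every $\epsilon\in[0,1)$,*

$$Q_0(\mathcal N)\le\lim_{T\to\infty}Q^{\rm act}_{\epsilon,T}(\mathcal N)\le Q_0(\mathcal N)+\log\frac1{1-\epsilon}.\tag{4.1}$$

*Moreover, for $0<\epsilon<1/M$,*

$$\left\lfloor\frac\epsilon{e^Q_M(\mathcal N)}\right\rfloor\le T^Q_\epsilon(M,\mathcal N)\le\frac{64M^5}{(1-M\epsilon)^3}\cdot\frac\epsilon{e^Q_M(\mathcal N)}.\tag{4.2}$$

*Proof.* The limit exists because the active capacity is nonincreasing in $T$. Both lower bounds follow from the achievability argument above. The upper bound in (4.2) is Theorem 3.1 with $m=M$.

For (4.1), let $m=2^{Q_0(\mathcal N)}+1$, so that $e^Q_m(\mathcal N)>0$. Let $M$ be the least integer with $(1-\epsilon)M>m-1$. Theorem 3.1 excludes codes of size $M$, and hence all larger codes, once $T\,e^Q_m(\mathcal N)>64mM^4\epsilon/g^3$. ∎

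To recover the converse in (1.1), take $\mathcal N=\Psi^{d^2}$ and use the zero-error formula $Q_0(\Psi^{d^2})=\log\max_kd_k$ from [1, 2]. Similarly, Theorem 1.2 with $\mathcal N=\Psi^s$ bounds the capacities of $\Psi^{sT}$ at all finite times.

#### 4.2.2. Memories with IID noise

Fix a channel $\Gamma$ and either type of information. Put $M_n(R)=\lceil2^{nR}\rceil$. The reliability function is

$$E(R)=\liminf_{n\to\infty}-\frac1n\log e_{M_n(R)}(\Gamma^{\otimes n})\in[0,\infty].$$

It is nonincreasing, so it has at most countably many discontinuities.

**Corollary 4.3.** *For every $\epsilon\in(0,1)$ and every $R>0$ at which $E$ is left-continuous,*

$$\liminf_{n\to\infty}\frac1n\log\big(1+T_\epsilon(M_n(R),\Gamma^{\otimes n})\big)=E(R).$$

*Proof.* Call the left side $\Lambda$. Achievability gives $1+T_\epsilon\ge\epsilon/e_{M_n(R)}$, so $\Lambda\ge E(R)$.

Fix $0<R'<R$ and $a\in(0,1)$. For large $n$ we have $M_n(R')\le2^{-c}(1-\epsilon)M_n(R)$. If storage for $T$ steps is possible, Theorem 3.2 gives

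$$e_{M_n(R')}(\Gamma^{\otimes n})\le\eta(\tau)\le c_{a,\epsilon}(1+T)^{-a}.$$

We take $c_{a,\epsilon}\ge1$, so that the final bound also holds for $T=0$. Thus $E(R')\ge a\Lambda$. Now let $a\uparrow1$ and $R'\uparrow R$. ∎

### 4.3. Examples

#### 4.3.1. Block measurements

Split $\mathbb C^M$ into blocks of equal dimension $m_0<M$, and let $\mathcal N$ measure which block is occupied. This channel is idempotent, its entanglement fidelity is $m_0/M$, and $Q_0(\mathcal N)=\log m_0$. At $\epsilon=1-m_0/M$, the upper bound in (4.1) is therefore attained. The same example shows that the condition $g>0$ in Theorem 3.1 cannot be relaxed.

#### 4.3.2. Dephasing noise

Let $\Gamma$ flip the phase of a qubit with probability $p\in(0,\frac12)$, and let $n$ be odd. The one-round error follows from a hypothesis-testing argument, as in [18].

The fidelity of a fixed qubit code is the mean of a $[0,1]$-valued function of the flip pattern. Uniformly random flips break entanglement, so this function has uniform mean at most $\frac12$. Its mean under $\Gamma^{\otimes n}$ is then largest for the indicator of the patterns of weight below $n/2$. The repetition code attains this value, so $e^Q_2(\Gamma^{\otimes n})=\Pr[{\rm Bin}(n,p)>n/2]$.

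For fixed $p$ and $\epsilon\in(0,\frac12)$, (4.2) and Stirling's formula give

$$T^Q_\epsilon(2,\Gamma^{\otimes n})=\Theta\Big(\sqrt n\,\big(4p(1-p)\big)^{-n/2}\Big).$$

By Remark 4.1, a classical record does not change this order. For comparison, the general bound of [5] is $p^{-2n}$ for this noise.

## 5. Conclusion

For every noise channel, repeated use of a one-step code is nearly optimal among all time-dependent correction schemes. The number of steps and the total error enter Theorem 1.2 only through $\tau$ and the term $\log\frac1{1-\epsilon}$, which is already present in (1.1). Unlike the numbers $d_k$, the one-step errors may be hard to compute. Any description of the active capacities must include them, since they are the case $T=1$.

We do not know whether $\eta(\tau)$ can be replaced by $O(1/\tau)$ uniformly in the code size. Theorem 3.1 achieves the order $1/T$ for quantum codes of fixed size. For classical messages, our bound keeps the additive constant $c$ even as $T\to\infty$. We have not treated the private and entanglement-assisted capacities, or two-way classical communication along the cascade.

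## Appendix A. Technical lemmas

The first lemma is a version of a result of Barnum, Knill and Nielsen [19].

**Lemma A.1.** *Suppose that some input state on $R'A$, sent through $\Phi$ and a decoder $\mathcal D$, has fidelity at least $1-a$ with $\phi_m$. Then $e^Q_m(\Phi)\le2a$.*

*Proof.* The operator $G=({\rm id}\otimes(\mathcal D\circ\Phi)^*)(|\phi_m\rangle\langle\phi_m|)$ satisfies ${\rm Tr}_{R'}G=I/m$ and has top eigenvalue $\mu\ge1-a$. Write a unit eigenvector for $\mu$ as $\psi=(I\otimes J)\phi_m$. Tracing $R'$ out of $\mu|\psi\rangle\langle\psi|\le G$ gives $\mu JJ^\dagger\le I$. Hence $\sqrt\mu\,J$ is a Kraus operator of some encoder. That encoder achieves fidelity at least $\mu^2\ge1-2a$. ∎

The second lemma converts $\sqrt\omega$ into most of $\sqrt\sigma$ by an operator of small norm, although $\omega$ may be singular. The dimensions left outside a random subcode are used to cancel the singular directions.

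**Lemma A.2.** *Let $\ell\ge500$ and $\delta=e^{-\ell}$. If $M\le\ell$, put $m=M$ and $S=I$. Otherwise let $S$ be a random subcode of size $m=M-\lceil M/\ell\rceil$. Let $\sigma$ be a decoupled state on $RC$, and let $0\le\omega\le\sigma$ with ${\rm Tr}\,\omega\ge1-\delta$.*

*Then there are a decoupled projection $Z$ and operators $X_S$ on $R'C$ such that ${\rm Tr}\,\sigma Z\ge1-1/\ell$, $\|X_S\|\le3\ell$, and*

$$\mathbb E\,\big\|X_S\sqrt{\omega^S}-S^\dagger ZS\sqrt{\sigma^S}\big\|_2^2\le40\,\ell^2\delta^{3/2}.$$

*Proof.* Write $\omega=\sqrt\sigma(I-G)\sqrt\sigma$ with $0\le G\le I$, and let $N=\{G>\frac12\}$. Then

$${\rm Tr}\,\sigma N\le2\delta,\qquad I-N\le2(I-G).$$

Let $Z=\{\Delta N\le2\ell\delta\}$. Since ${\rm Tr}\,\sigma\Delta N={\rm Tr}\,\sigma N$, Markov's inequality gives ${\rm Tr}\,\sigma Z\ge1-1/\ell$. The operator $B=ZNZ$ satisfies $\Delta B\le2\ell\delta I$.

We shall construct $X_0:RC\to R'C$, depending on $S$, such that

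$$X_0S=S^\dagger ZS,\qquad\|X_0\|\le2\ell,\qquad\mathbb E\|X_0N\sqrt\sigma\|_2^2\le20\,\ell^2\delta^{3/2}.\tag{A.1}$$

To see that this suffices, note that $S\sqrt{\sigma^S}=\sqrt{M/m}\,\sqrt\sigma S$, because $P$ commutes with $\sigma$. Hence $\sqrt{\sigma^S}S^\dagger(I-N)S\sqrt{\sigma^S}\le2\omega^S$. It follows that $(I-N)S\sqrt{\sigma^S}=Y\sqrt{\omega^S}$ for some $Y$ with $\|Y\|\le\sqrt2$. The operator $X_S=X_0Y$ has norm at most $3\ell$, and

$$X_S\sqrt{\omega^S}-S^\dagger ZS\sqrt{\sigma^S}=-\sqrt{M/m}\;X_0N\sqrt\sigma\,S.$$

Since $M/m\le2$, (A.1) implies the lemma.

**Case $M\le\ell$.** Take $X_0=Z$. By (2.3), $\|ZN\|^2=\|B\|\le2\ell^3\delta$. Therefore $\|ZN\sqrt\sigma\|_2^2\le4\ell^3\delta^2$. This gives (A.1), because $\ell\sqrt\delta\le1$.

**Case $M>\ell$.** Here $1/\ell\le\beta\le2/\ell$. Let $J=\{B>\sqrt\delta\}$. Then $J\le Z$, $\|(Z-J)N\|^2\le\sqrt\delta$, and $\Delta J\le\Delta B/\sqrt\delta\le2\ell\sqrt\delta\,I$. Define

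$$X_0=S^\dagger\big(Z-\beta^{-1}J(I-P)\big).$$

The first two conditions in (A.1) follow from $(I-P)S=0$ and $1+\beta^{-1}\le2\ell$. Since $I-P=\beta I-P^\circ$,

$$X_0N=S^\dagger\big((Z-J)N+\beta^{-1}JP^\circ N\big).$$

By (2.4), $\mathbb E[P^\circ JP^\circ]\le2\beta\,\Delta J\le4\beta\ell\sqrt\delta\,I$. Consequently,

$$\mathbb E\|X_0N\sqrt\sigma\|_2^2\le2\big(\sqrt\delta+4\ell^2\sqrt\delta\big)\,{\rm Tr}\,\sigma N\le20\,\ell^2\delta^{3/2}.\qquad∎$$
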